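\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\reg}{reg}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DX}{\mathscr{D}_X}
\newcommand{\m}{\mathfrak{m}}

\title[A short proof of Bath's duality theorem]{A short proof of Bath's duality theorem for locally quasi-homogeneous divisors in $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

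\begin{document}

\begin{abstract}
For a reduced, locally quasi-homogeneous $f\in\CC[x_1,x_2,x_3]$, Bath proved that the dual of $\DX[s]f^{s-1}$ contains $\DX[s]f^{-s}$, with a quotient supported at the origin whose $b$-function is read off from the local cohomology of the Milnor algebra. We give a short, self-contained proof. The cross product on $\CC^3$ yields a length two resolution of the module over the Weyl algebra, without the variable $s$. One long exact sequence then computes the dual, and the grading determines the action of $s$.

The applications to the Bernstein--Sato polynomial follow from the snake lemma, in a form that also bounds multiplicities. We finish by deducing the formula for the roots of an arrangement in $\CC^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grade $R=\CC[x_1,x_2,x_3]$ by positive weights $w_1,w_2,w_3$ with sum $w$, and let $\m=(x_1,x_2,x_3)$. Let $f\in R$ be reduced and homogeneous of degree $d>0$ for this grading, with Jacobian ideal $J$. Put
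\[
H=H^0_\m(R/J),
\]
and write $\Deg V$ for the set of degrees in which a graded module $V$ is nonzero. Let $\DX$ be the sheaf of analytic differential operators on $X=\CC^3$. The \emph{$b$-function} of a $\DX[s]$-module is the minimal polynomial of $s$ on it. The \emph{Bernstein--Sato polynomial} $b_f(s)$ is the $b$-function of $\DX[s]f^s/\DX[s]f^{s+1}$, and $Z(b_f)$ is its set of roots.

Suppose $f$ is locally quasi-homogeneous (Definition \ref{def-lqh}). At one extreme the singularity is isolated and $H=R/J$. Classically, $Z(b_f)$ then consists of $-1$ and the numbers $-(t+w)/d$ with $t\in\Deg H$. At the other extreme $H=0$ and the divisor is free. Here Narv\'aez Macarro \cite{NM} showed that $\DX[s]f^{s-1}$ is dual to $\DX[s]f^{-s}$, and deduced that $Z(b_f)$ is symmetric about $-1$. The central result of Bath's paper \cite{Bath} covers both extremes and everything between them.

\begin{theorem}[{\cite[Theorem 1.2]{Bath}}]\label{thm-main}
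For $f\in R$ reduced and locally quasi-homogeneous, there is an exact sequence of left $\DX[s]$-modules
\[
0\to \DX[s]f^{-s}\to \Ext^3_{\DX[s]}\bigl(\DX[s]f^{s-1},\DX[s]\bigr)^\ell\to L_f\to 0 .
\]
The module $L_f$ vanishes away from the origin and has $b$-function
\[
\prod_{t\in\Deg H}\Bigl(s-\frac{2d-w-t}{d}\Bigr).
\]
In particular, $L_f=0$ exactly when $H=0$.
\end{theorem}

\noindent Here $(-)^\ell$ turns right modules into left ones, and $L_f$ is Bath's module, recalled in Definition \ref{def-L}.

Our purpose is to prove this theorem by elementary means. The proof in \cite{Bath}, the only one we know of, resolves $\DX[s]f^{s-1}$ by a complex of logarithmic forms. Its exactness rests on induction over the logarithmic stratification, a noncommutative acyclicity lemma, and Walther's theorem on the annihilator of $f^s$ \cite[Theorem 3.26]{Wal}. The complex is then enlarged to a double complex, one differential is lifted explicitly, and the dual is extracted from a spectral sequence.

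We work over the Weyl algebra $D$ and set $s$ aside, as the Euler relation allows. Let $T$ be the module of vector fields killing $f$, and let $h_1,h_2,h_3\in T$ be the Hamiltonian fields. The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item A vector orthogonal to $\xi$ and $\nabla f$ is a multiple of $\xi\times\nabla f$. This gives an exact sequence
\[
0\to D\to D\otimes_RT\to D\to D[s]f^{s-1}\to0,
\]
whose first map sends $1$ to $\sum\partial_i\otimes h_i$. It also gives the case of Walther's theorem that we need.
\item The cross product identifies $T$ with its dual, and the transpose of the first map with the second. The sequence of Theorem \ref{thm-main} is therefore a piece of a long exact sequence of $\Ext$.
\item On the dual, $s$ acts as $(\deg-E)/d$, where $E$ is the Euler field. So every degree-preserving $D$-linear map commutes with $s$, and no lift has to be computed.
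\end{enumerate}
Apart from routine homological algebra, the proof uses only the syzygy theorem, the Auslander--Buchsbaum formula and graded local duality. It also proves the theorem in the algebraic category, which \cite{Bath} left open.

The same resolution gives the applications. Set
\[
A=\Bigl\{-\frac{t+w}{d}\Bigm| t\in\Deg H\Bigr\},\qquad B(s)=\prod_{a\in A}(s-a),\qquad \sigma(a)=-2-a,
\]
and let $L_{f,s+k}$ be defined like $L_f$, with $s+k$ in place of $s$.

\begin{theorem}\label{thm-roots}
For $f\in R$ reduced and locally quasi-homogeneous, there is an exact sequence
\[
0\to L_{f,s+1}\to\frac{\DX[s]f^{-s-2}}{\DX[s]f^{-s-1}}\to
\Ext^4_{\DX[s]}\Bigl(\frac{\DX[s]f^{s}}{\DX[s]f^{s+1}},\DX[s]\Bigr)^\ell\to L_{f,s+2}\to0 .
\]
Moreover $B(s)$ divides $b_f(s)$, and $b_f(s)$ divides $B(s)\,b_f(-s-2)$. We have $A\subseteq Z(b_f)$, and $Z(b_f)\setminus\bigl(A\cup(A+1)\bigr)$ is stable under $\sigma$.
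\end{theorem}

\noindent This contains \cite[Theorems 1.3 and 1.4]{Bath}. For the standard grading, the inclusion $A\subseteq Z(b_f)$ is due to M.~Saito \cite[Corollary 3]{SaiProj}, who used the pole order spectral sequence.

Several ingredients have earlier sources. For free divisors, the resolution in (i) is a Spencer complex of Calder\'on-Moreno and Narv\'aez Macarro \cite{CN}, and duals are found by transposing the last Spencer differential in \cite{CU}. The associated graded complex is the approximation complex \cite{HSV} of $J$, essentially Walther's Liouville complex \cite{Wal}. Using a resolution with non-projective terms is Bath's idea, and ours corresponds to the summands $\Omega^p(\log_0f)$ of his. The filtration in Proposition \ref{prop-L} and the use of the fact that $f$ kills $\Ext^3_R(R/J,R)$ are also his. The operator in (iii) is the Euler endomorphism of Matusevich, Miller and Walther \cite[Section 4]{MMW}.

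Section 2 contains the commutative algebra, and Section 3 explains how to remove and restore $s$. Section 4 builds the resolution, and Section 5 dualizes it to prove Theorem \ref{thm-main}. Section 6 proves Theorem \ref{thm-roots} and then treats homogeneous polynomials and arrangements.

\section{Homogeneity and Vector Fields Killing $f$}

This section records the properties of $T$ that we need. Write $f_i=\partial f/\partial x_i$ and $\nabla f=(f_1,f_2,f_3)$. Put
\[
E=\sum w_ix_i\partial_i,\qquad c=d-w .
\]
We give $\partial_i$ degree $-w_i$, and shift gradings by $V(k)_j=V_{k+j}$.

\subsection{The Hypotheses}

\begin{define}\label{def-lqh}
A weighted homogeneous $f$ as above is \emph{locally quasi-homogeneous} if near each $p\in V(f)$ it is a unit times a polynomial that is homogeneous for some positive weights, in some analytic coordinates centered at $p$.
\end{define}

From now on $f$ is reduced and locally quasi-homogeneous. As $E(f)=d\cdot f$, we have $f\in J$. So $V(J)$ is the singular locus of a reduced surface, and $\dim V(J)\le1$. The local hypothesis enters only through the next lemma.

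\begin{lemma}\label{lem-two}
At each point $p\neq0$, the ideal $JR_p$ is generated by two of the $f_i$.
\end{lemma}

\begin{proof}
We may assume $p\in V(J)$. Near $p$ write $f=vg$, where $v$ is a unit and $E'(g)=g$ for an analytic vector field $E'$ vanishing at $p$. Then $E'(f)=uf$ with $u=1+E'(v)/v$, so $u(p)=1$. The field $uE-d\cdot E'$ kills $f$ and is nonzero at $p$. Hence one $f_i$ lies in the ideal generated by the other two in $\mathscr O_{X,p}$. By faithful flatness the same holds in $R_p$.
\end{proof}

\subsection{Cross Products}

Identify a vector field $\sum a_i\partial_i$ with $a\in R^3$, and put
\[
T=\{a\in R^3\mid a\cdot\nabla f=0\},\qquad T^*=\Hom_R(T,R).
\]
With $e_i$ the standard basis and $\epsilon_{ijk}$ the alternating symbol, the \emph{Hamiltonian fields} are
\[
h_i=e_i\times\nabla f=\sum_{j,k}\epsilon_{ijk}f_j\partial_k\in T .
\]
They have degree $c+w_i$, span $T$ over the fraction field of $R$, and satisfy $\sum f_ih_i=0$. Let $S=R[\xi_1,\xi_2,\xi_3]$.

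\begin{lemma}\label{lem-cross}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $\phi\mapsto\delta_\phi=\sum\phi(h_i)\partial_i$ is a graded isomorphism $T^*\to T(c)$.
\item The sequence $0\to S\to S\otimes_RT\to S$, with maps $1\mapsto\sum\xi_i\otimes h_i$ and $1\otimes a\mapsto a\cdot\xi$, is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $a\times(b\times v)=(a\cdot v)b-(a\cdot b)v$ and the following remark. Over a factorial ring, if the entries of $v$ have no common factor and $a\times v=0$, then $a$ is a multiple of $v$. The remark applies to $v=\nabla f$, as $\dim V(J)\le1$. It also applies to $v=\xi\times\nabla f$. Indeed, the zero locus of this vector in $\CC^6$ is the union of $V(J)\times\CC^3$ and a line bundle over $\CC^3\setminus V(J)$, so it has dimension $4$.

(a) The relation $\sum f_ih_i=0$ shows that $\delta_\phi\in T$. The map is injective because the $h_i$ span $T$ generically. Now fix $a\in T$. For $b\in T$ we have $\nabla f\times(b\times a)=0$, so the equation $b\times a=\phi(b)\nabla f$ defines an element $\phi\in T^*$. Since $h_i\times a=a_i\nabla f$, we get $\delta_\phi=a$.

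(b) By flatness, $S\otimes_RT=\{a\in S^3\mid a\cdot\nabla f=0\}$. The first map sends $1$ to $\xi\times\nabla f$, which is nonzero and orthogonal to $\xi$. If $a\cdot\nabla f=a\cdot\xi=0$, then $a\times(\xi\times\nabla f)=0$, so $a$ is a multiple of $\xi\times\nabla f$.
\end{proof}

\subsection{Degrees and the Milnor Algebra}

Put $N=\Ext^1_R(T(c),R)$.

\begin{lemma}\label{lem-N}
We have $\pdim_RT\le1$. The module $N$ has finite length, is killed by $f$, and satisfies $\Deg N=\{2d-2w-t\mid t\in\Deg H\}$.
\end{lemma}

\begin{proof}
The graded exact sequence
\begin{equation}\label{eq-syz}
0\to T\to\bigoplus_i R\partial_i\to R(d)\to(R/J)(d)\to0
\end{equation}
exhibits $T$ as a second syzygy. Hence $\pdim_RT\le1$, and
\[
N\simeq\Ext^3_R\bigl(R/J,R(-w)\bigr)(2w-2d).
\]
This $\Ext$ module is killed by $f\in J$. By graded local duality it is the graded $\CC$-dual of $H$.
\end{proof}

\section{Graded Modules over the Weyl Algebra}

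Here we reduce both theorems to computations over $D=R\langle\partial_1,\partial_2,\partial_3\rangle$. This ring is free as a left and as a right $R$-module, and its associated graded ring for the order filtration is $S$.

\subsection{Side Changing and Analytification}\label{sub-an}

Let $\tau$ be the anti-automorphism of $D[s]$ that fixes $R[s]$ and sends $\partial_i$ to $-\partial_i$. A right module $V$ becomes a left module $V^\ell$ by $P\cdot v=v\,\tau(P)$. Note that $\tau(E+w)=-E$.

The functor $\mathscr O_X\otimes_R-=\DX[s]\otimes_{D[s]}-$ is exact and kills no nonzero module. So it preserves $b$-functions, and it carries $D[s]f^\lambda\subseteq R[1/f,s]f^\lambda$ to $\DX[s]f^\lambda$ for $\lambda=\pm s+k$, $k\in\mathbb Z$. On finitely generated modules it commutes with the functors $\Ext^i_{D[s]}(-,D[s])^\ell$, as one sees from a resolution by free modules of finite rank. It therefore suffices to prove Theorems \ref{thm-main} and \ref{thm-roots} with $D$ in place of $\DX$.

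\subsection{Removing and Restoring $s$}

On any graded left $D$-module, define
\[
\theta(v)=\tfrac1d(\deg v-E)\,v\qquad\text{for homogeneous }v.
\]
Since $EP=P(E+\deg P)$ for homogeneous $P\in D$, the map $\theta$ is $D$-linear. It commutes with every degree-preserving $D$-linear map.

\begin{lemma}\label{lem-s}
Let $V$ be a left $D[s]$-module that is finitely generated over $D$, and let $\rho\colon V\to V$ be the action of $s$.
\begin{enumerate}[label=(\alph*)]
\item There is a natural isomorphism $\Ext^{i+1}_{D[s]}(V,D[s])\simeq\Ext^i_D(V,D)$, under which $s$ acts as the map $\rho^*$ induced by $\rho$.
\item If $V$ is graded and $\rho=w/d-\theta$, then $\rho^*=\theta$ on $\Ext^i_D(V,D)^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $V[s]=D[s]\otimes_DV$, and apply $\Hom_{D[s]}(-,D[s])$ to
\[
0\to V[s]\xrightarrow{\,s-\rho\,}V[s]\to V\to0 .
\]
We have $\Ext^i_{D[s]}(V[s],D[s])=\Ext^i_D(V,D)[s]$. On this module $s-\rho^*$ is monic in $s$, so for every $i$ it is injective with cokernel $\Ext^i_D(V,D)$.

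(b) The formula $\rho=w/d-\theta$ extends $\rho$ to a resolution of $V$ by graded free modules of finite rank. Let $F$ be one of these, and let $\phi\in\Hom_D(F,D)$ and $v\in F$ be homogeneous. Then
\[
\phi(\rho v)=\tfrac1d(E+w-\deg v)\,\phi(v)=\phi(v)\,\tfrac1d(E+w+\deg\phi).
\]
After side changing, this reads $\rho^*\phi=\frac1d(\deg\phi-E)\cdot\phi$.
\end{proof}

\section{Constructing the Resolution}

Both results of this section come from Lemma \ref{lem-cross}(b). Let $DT$ be the left ideal generated by $T$, and put $M=(D/DT)(c)$.

\subsection{The Complex}

\begin{proposition}\label{prop-res}
The sequence of graded left $D$-modules
\begin{equation}\label{eq-res}
0\to D\xrightarrow{\ \alpha\ }D\otimes_RT(c)\xrightarrow{\ \beta\ }D(c)\to M\to0
\end{equation}
is exact, where $\alpha(P)=\sum P\partial_i\otimes h_i$ and $\beta(P\otimes\delta)=P\delta$.
\end{proposition}

\begin{proof}
The maps preserve degrees, and $M$ is the cokernel of $\beta$. By antisymmetry,
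\[
\beta\alpha(1)=\sum_{i,j,k}\epsilon_{ijk}\,\partial_if_j\partial_k
=\sum_{i,j,k}\epsilon_{ijk}\Bigl(f_j\partial_i\partial_k+\frac{\partial^2f}{\partial x_i\partial x_j}\partial_k\Bigr)=0 .
\]
Let $F$ be the order filtration of $D$, which splits over $R$ on the right. The subcomplexes $0\to F_{k-2}D\to F_{k-1}D\otimes_RT\to F_kD$ form an exhaustive filtration that is bounded below. The associated graded complex is the exact sequence of Lemma \ref{lem-cross}(b).
\end{proof}

\subsection{The Annihilator}

The following is a case of \cite[Theorem 3.26]{Wal}, which in three variables has a quick proof.

\begin{proposition}\label{prop-ann}
Let $\lambda=\pm s+k$ with $k\in\mathbb Z$. Then $P\mapsto Pf^\lambda$ is an isomorphism $D/DT\to D[s]f^\lambda$ of $D$-modules.
\end{proposition}

\begin{proof}
By substitution we may take $\lambda=s$. The map is well defined, and it is onto because $sf^s=\frac1dEf^s$.

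Let $I\subseteq S$ be generated by the symbols $a\cdot\xi$ with $a\in T$, so that $S/I=\Sym_R(J)$. We claim that $S/I$ has no $R$-torsion. By Lemma \ref{lem-two} and the bound $\dim V(J)\le1$, at a point $p\ne0$ the ideal $JR_p$ is either $R_p$ or generated by two coprime nonunits $a,b$. Its symmetric algebra is then $R_p[y]$ or $R_p[y,z]/(by-az)$, a domain. So any associated prime of the torsion submodule contains $\m S$ and has height at least $3$. On the other hand, Lemma \ref{lem-cross}(b) and $\pdim_RT\le1$ give $\pdim_SS/I\le2$. By Auslander--Buchsbaum, the associated primes of $S/I$ have height at most $2$. This proves the claim.

Now suppose that $P$ kills $f^s$, and has order $m$ and symbol $\bar P(x,\xi)$. The coefficient of $s^m$ in $Pf^s$ shows that $\bar P(x,\nabla f)=0$. Choose $j$ with $f_j\neq0$. Modulo $I$ we have $f_j\xi_i\equiv f_i\xi_j$, and so
\[
f_j^m\,\bar P(x,\xi)\equiv\xi_j^m\,\bar P(x,\nabla f)=0 .
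\]
By the claim $\bar P\in I$, so $\bar P$ is the symbol of an element of $DT$. Subtracting that element and inducting on $m$ gives $P\in DT$.
\end{proof}

\section{Computing the Dual}

We first describe the quotient in Theorem \ref{thm-main}, and then dualize \eqref{eq-res}.

\subsection{The Module $L_f$}

\begin{define}\label{def-L}
Let $L_f$ be the cokernel of the $D[s]$-linear endomorphism of $D[s]\otimes_RN$ given by
\[
1\otimes u\mapsto(d\cdot s-\deg u+E)\otimes u\qquad\text{for homogeneous }u\in N .
\]
We use the same name for its analytification.
\end{define}

In \cite{Bath} this formula is written on $\Ext^1_R(\Omega^2_R(\log f),R)$, which is identified there with $\Ext^1_R(\Omega^1_R(\log f),R)$. That graded module is $N$. Indeed, the logarithmic vector fields form the module $T\oplus RE$, and contracting them with $dx_1\wedge dx_2\wedge dx_3/f$, a form of degree $-c$, gives $\Omega^2_R(\log f)\simeq(T\oplus RE)(c)$.

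\begin{proposition}\label{prop-L}
The module $L_f$ is $D\otimes_RN$ with $s$ acting as $\theta$. It vanishes away from the origin, and its $b$-function is the one stated in Theorem \ref{thm-main}.
\end{proposition}

\begin{proof}
The map in Definition \ref{def-L} is $d\cdot(s-\theta)$ on $(D\otimes_RN)[s]$, which gives the first statement. The support statement holds because $N$ has finite length.

Filter $L_f$ by the submodules $D\otimes_RN_{\ge k}$, for $k\in\Deg N$. The successive quotients $D\otimes_R(N_{\ge k}/N_{>k})$ are nonzero. In such a quotient $\m u=0$, so
\[
E\otimes u=\Bigl(\sum w_i\partial_ix_i-w\Bigr)\otimes u=-w\otimes u ,
\]
and $s$ acts as the scalar $(k+w)/d$. These scalars are distinct, so the minimal polynomial of $s$ on $L_f$ is $\prod_{k\in\Deg N}\bigl(s-(k+w)/d\bigr)$. Now apply Lemma \ref{lem-N}.
\end{proof}

\subsection{The Ext Module}

\begin{proof}[Proof of Theorem \ref{thm-main}]
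Proposition \ref{prop-ann} identifies $D[s]f^{s-1}$ with $M$. The generator $f^{s-1}$ has degree $w-d$, and $Ef^{s-1}=d\cdot(s-1)f^{s-1}$. So $s$ and $w/d-\theta$ agree on the generator, and hence on $M$. By Lemma \ref{lem-s},
\[
\Ext^3_{D[s]}(D[s]f^{s-1},D[s])^\ell\simeq\Ext^2_D(M,D)^\ell,\qquad\text{with $s$ acting as }\theta .
\]

Let $K$ be the image of $\beta$, so that $\Ext^2_D(M,D)=\Ext^1_D(K,D)$. As $D$ is flat over $R$ on both sides,
\[
\Ext^i_D(D\otimes_RT,D)=\Ext^i_R(T,R)\otimes_RD .
\]
Applying $\Hom_D(-,D)$ to $0\to D\to D\otimes_RT(c)\to K\to0$ therefore gives the graded exact sequence
\[
T(c)^*\otimes_RD\xrightarrow{\ \alpha^*\ }D\to\Ext^2_D(M,D)\to N\otimes_RD\to0 .
\]
Here
\[
\alpha^*(\phi\otimes P)=\sum\partial_i\,\phi(h_i)\,P=-\tau(\delta_\phi)\,P .
\]
By Lemma \ref{lem-cross}(a), the image of $\alpha^*$ is $\tau(T)D$. Changing sides, we obtain the graded exact sequence
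\begin{equation}\label{eq-dual}
0\to D/DT\to\Ext^2_D(M,D)^\ell\to D\otimes_RN\to0 .
\end{equation}

Let $s$ act as $\theta$ on all three terms. The maps preserve degrees, so they are $D[s]$-linear. On the generator of $D/DT$, which has degree $0$, the variable $s$ acts as $-E/d$, exactly as it does on $f^{-s}$. So the first term is $D[s]f^{-s}$ by Proposition \ref{prop-ann}. Proposition \ref{prop-L} identifies the last term with $L_f$ and gives its support and $b$-function. The analytic statement follows by subsection \ref{sub-an}.
\end{proof}

\section{Consequences for Bernstein--Sato Polynomials}

It remains to follow multiplication by $f$ through \eqref{eq-dual}. We use holonomic duality \cite[Section 2.6]{HTT}: on holonomic $D$-modules, $\Ext^i_D(-,D)$ vanishes for $i\ne3$ and is an anti-equivalence for $i=3$.

\subsection{Roots and Partial Symmetry}

The self-duality of $H$ is well known \cite{Ser,vSW}. We include a proof of the part we need, valid for any weights.

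\begin{lemma}\label{lem-sym}
The set $\Deg H$ is stable under $t\mapsto3d-2w-t$. Equivalently, $\sigma(A)=A+1$.
\end{lemma}

\begin{proof}
Dualize a graded free resolution $0\to F_1\to F_0\to T(c)\to0$. By Lemma \ref{lem-cross}(a), the result is an exact sequence $0\to T\to F_0^*\to F_1^*\to N\to0$. Free modules have depth $3$, so this sequence and \eqref{eq-syz} give $N\simeq H^2_\m(T)\simeq H(d)$. Compare with Lemma \ref{lem-N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-roots}]
Let $\iota\colon D[s]f^{s+1}\to D[s]f^s$ be the inclusion and $Q$ its cokernel. Under Proposition \ref{prop-ann}, $\iota$ is the injective endomorphism $P\mapsto Pf$ of $D/DT$. The characteristic variety of $D/DT$ lies in $\{\xi\times\nabla f=0\}$, which has dimension $4$. By additivity of multiplicities $Q$ has dimension at most $3$, so it is holonomic. Also $\Ext^3_D(M,D)=0$, by \eqref{eq-res} and $\pdim_RT\le1$. Hence the map $\iota^*$ induced on $\Ext^2_D(-,D)$ is injective, with cokernel
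\[
\Ext^3_D(Q,D)\simeq\Ext^4_{D[s]}(Q,D[s]).
\]
By holonomic duality, this cokernel has $b$-function $b_f(s)$.

The map $\iota$ extends to \eqref{eq-res}, as $P\mapsto Pf$ on the two copies of $D$ and as $P\otimes\delta\mapsto P\otimes f\delta$ between them. Indeed, $\delta f=f\delta$ for $\delta\in T$, and
\[
\sum\partial_i\otimes fh_i=f\alpha(1)+1\otimes\sum f_ih_i=\alpha(f).
\]
So $\iota^*$ acts on \eqref{eq-dual}. On the first term it is $P\mapsto Pf$, and on the last it is zero because $fN=0$.

Restoring $s$, we see that $\iota^*$ maps the sequence of Theorem \ref{thm-main} for $s+1$ to the sequence for $s+2$. On the left it is the inclusion $D[s]f^{-s-1}\subseteq D[s]f^{-s-2}$, and on the right it is the zero map $L_{f,s+1}\to L_{f,s+2}$. The snake lemma gives the four-term sequence.

Its last three terms have $b$-functions $\pm b_f(-s-2)$, $b_f(s)$ and $B(s)$, which proves both divisibilities. In particular,
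\begin{equation}\label{eq-sym}
A\subseteq Z(b_f)\qquad\text{and}\qquad\sigma\bigl(Z(b_f)\setminus A\bigr)\subseteq Z(b_f).
\end{equation}
The set $A\cup(A+1)$ is $\sigma$-stable by Lemma \ref{lem-sym}, and the last assertion follows.
\end{proof}

\subsection{The Standard Grading}

From here on all $w_i=1$. We recover the description of the roots in \cite[Theorem 1.5]{Bath}, along the lines of that paper. We quote two facts. First, the roots of $b_f(s)$ are negative rational numbers \cite{Kas}. Second, $\Deg H$ is an interval of integers. This is clear if $H=R/J$, and otherwise the Hilbert function of $H$ is unimodal by \cite[Theorem 4.1]{DP}.

\begin{corollary}\label{cor-hom}
Put $Z_0=Z(b_f)\cap[-1,0)$. Then $Z(b_f)=Z_0\cup\sigma(Z_0)\cup A$. If $H\ne0$ and $t_0=\min\Deg H$, then $A=\{-k/d\mid k\in\mathbb Z,\ t_0+3\le k\le3d-3-t_0\}$.
\end{corollary}

\begin{proof}
The formula for $A$ follows from Lemma \ref{lem-sym}. By \eqref{eq-sym}, a root $a<-1$ outside $A$ has $\sigma(a)\in Z_0$, which proves one inclusion. For the other, \eqref{eq-sym} leaves only $\sigma(a)$ with $a\in Z_0\cap A$ to be checked. This number lies in $\frac1d\mathbb Z$, between the elements $-3-a$ and $a$ of $A$. So it belongs to $A$.
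\end{proof}

\subsection{Arrangements of Planes}

Let $f$ define a reduced, central, essential and indecomposable arrangement of $d$ planes. For a singular point $z$ of the associated line arrangement in $\mathbb P^2$, let $m_z$ be the number of lines through $z$. We quote three results.
\begin{enumerate}[label=(\Roman*)]
\item $Z_0$ consists of the $-k/d$ with $3\le k\le d$ and the $-i/m_z$ with $2\le i\le m_z$ \cite[Theorem 1.3]{BathComb}.
\item Every root of $b_f(s)$ exceeds $-2+1/d$ \cite[Theorem 1]{SaiArr}.
\item Call the arrangement \emph{formal} if the linear relations among its defining forms are generated by those of length three. This holds exactly when $\reg\,(T\oplus RE)(-1)<d-2$ \cite[Section 7]{DST}.
\end{enumerate}
Let $\mu$ be the length of the scheme $\operatorname{Proj}(R/J)$. It equals the dimension of the space of global sections of any twist of its structure sheaf.

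\begin{corollary}[{cf.\ \cite[Theorem 1.6]{Bath}}]\label{cor-arr}
The roots of $b_f(s)$ other than $-2+2/d$ form the set
\[
C=\Bigl\{-\frac kd\Bigm|3\le k\le2d-3\Bigr\}\cup\bigcup_z\Bigl\{-\frac i{m_z}\Bigm|2\le i\le2m_z-2\Bigr\}.
\]
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $-2+2/d$ is a root of $b_f(s)$;
\item $H_{d-1}\ne0$;
\item $H_{2d-5}\neq0$;
\item $\reg R/J=2d-5$;
\item $\mu<\dim(R/J)_{2d-5}$;
\item $\mu<\dim T_{d-5}+\binom{d+1}2-3$;
\item the arrangement is not formal.
\end{enumerate}
\end{corollary}

\begin{proof}
By (I) and Corollary \ref{cor-hom}, $Z(b_f)=C\cup A$. By (II) and Lemma \ref{lem-sym}, $\Deg H\subseteq[d-1,2d-5]$, so $A\subseteq C\cup\{-2+2/d\}$. Also $-2+2/d\notin C$, because $m_z<d$. This proves the first statement and, with Lemma \ref{lem-sym}, the equivalence of (a), (b) and (c).

For the other conditions we use the standard identity
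\begin{equation}\label{eq-hilb}
\dim H_k=\dim(R/J)_k-\mu+\dim H^1_\m(R/J)_k .
\end{equation}
For $k\ge d-3$, the sequence \eqref{eq-syz} gives $H^1_\m(R/J)_k\simeq H^3_\m(T)_{k-d}$. By local duality and Lemma \ref{lem-cross}(a), this space is dual to $T_{2d-6-k}$.

Fields in $T$ are tangent to every plane. A constant such field vanishes, as the arrangement is essential. A linear one has every defining form as an eigenvector, so it is a multiple of $E$ by indecomposability, and hence vanishes too. Thus $T_{\le0}=0$, and $H^1_\m(R/J)_k=0$ for $k\ge2d-6$. The definition of regularity and \eqref{eq-hilb} now show that (c), (d) and (e) are equivalent. Since $T_{-1}=0$, we have $\dim(R/J)_{d-1}=\binom{d+1}2-3$, so \eqref{eq-hilb} with $k=d-1$ shows that (b) and (f) are equivalent.

Finally, \eqref{eq-syz} gives $\reg\,(T\oplus RE)(-1)=\reg R/J-d+3\le d-2$. So (d) and (g) are equivalent by (III).
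\end{proof}

\begin{remark}
Condition (f) is printed in \cite{Bath} with $T_{d-2}$. Under the convention $\deg\partial_i=-1$ the index must be $d-5$. For example, the braid arrangement has $d=6$, $\mu=19$, $T\simeq R(-1)\oplus R(-2)$ and $H=0$, and there $\mu=\dim T_1+18<\dim T_4+18$.
\end{remark}

\begin{thebibliography}{MMW05}

\bibitem[Bat20]{BathComb} D.~Bath, \emph{Combinatorially determined zeroes of Bernstein--Sato ideals for tame and free arrangements}, J. Singul. 20 (2020); arXiv:1909.00547.

\bibitem[Bat24]{Bath} D.~Bath, \emph{Bernstein--Sato polynomials of locally quasi-homogeneous divisors in $\mathbb C^3$}, arXiv:2402.08342.

\bibitem[CN02]{CN} F.~J. Calder\'on-Moreno and L.~Narv\'aez Macarro, \emph{The module $\mathscr Df^s$ for locally quasi-homogeneous free divisors}, Compositio Math. 134 (2002); arXiv:math/0206262.

\bibitem[CU01]{CU} F.~J. Castro-Jim\'enez and J.~M. Ucha, \emph{Free divisors and duality for $\mathscr D$-modules}, arXiv:math/0103085.

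\bibitem[DP16]{DP} A.~Dimca and D.~Popescu, \emph{Hilbert series and Lefschetz properties of dimension one almost complete intersections}, Comm. Algebra 44 (2016); arXiv:1403.5921.

\bibitem[DST22]{DST} M.~DiPasquale, J.~Sidman and W.~Traves, \emph{Geometric aspects of the Jacobian of a hyperplane arrangement}, arXiv:2209.04929.

\bibitem[HSV82]{HSV} J.~Herzog, A.~Simis and W.~V. Vasconcelos, \emph{Approximation complexes of blowing-up rings}, J. Algebra 74 (1982).

\bibitem[HTT08]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Kas76]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976).

\bibitem[MMW05]{MMW} L.~F. Matusevich, E.~Miller and U.~Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. 18 (2005); arXiv:math/0406383.

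\bibitem[NM15]{NM} L.~Narv\'aez Macarro, \emph{A duality approach to the symmetry of Bernstein--Sato polynomials of free divisors}, Adv. Math. 281 (2015); arXiv:1201.3594.

\bibitem[Sai16a]{SaiArr} M.~Saito, \emph{Bernstein--Sato polynomials of hyperplane arrangements}, Selecta Math. (N.S.) 22 (2016).

\bibitem[Sai16b]{SaiProj} M.~Saito, \emph{Bernstein--Sato polynomials for projective hypersurfaces with weighted homogeneous isolated singularities}, arXiv:1609.04801.

\bibitem[Ser14]{Ser} E.~Sernesi, \emph{The local cohomology of the Jacobian ring}, Doc. Math. 19 (2014).

\bibitem[vSW15]{vSW} D.~van Straten and T.~Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections---with an application to non-isolated real singularities}, Math. Proc. Cambridge Philos. Soc. 158 (2015).

\bibitem[Wal17]{Wal} U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. 207 (2017); arXiv:1504.07164.

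\end{thebibliography}

\end{document}
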